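\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\X}{\mathbb X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\U}{U}
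\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\AI}{AI}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\diag}{diag}
\newcommand{\disc}{\mathrm{disc}}

\title[Dihedral long root $A$-packets for $\mathsf G_2$]{Dihedral long root $A$-packets for $\mathsf G_2$:\\ a shorter proof of the multiplicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baki\'c, Horawa, Li-Huerta and Sweeting used the exceptional theta lift from $\PU_3$ to prove Arthur's multiplicity formula for the long root $A$-packet of $\mathsf G_2$ attached to a dihedral representation of $\PGL_2$ with nonzero central value. We give a shorter proof. Cuspidality of the lift in both directions comes from one asymptotic estimate and a comparison of exponents. Non-vanishing is reduced to toric periods on a quaternion algebra, with no computation of $p$-adic root numbers. As a result, their hypothesis at the places above $2$ is not needed.
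\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Arthur's conjectures \cite{Art} divide the discrete spectrum $\cA_{\disc}(G)$ of a semisimple group $G$ over a number field $F$ into \emph{global $A$-packets}, and they predict the multiplicity of each member of a packet. The non-tempered packets are sorted by the nonzero nilpotent orbits of the dual group. From now on $G$ is split of type $\mathsf G_2$, and there are four such orbits:
\begin{itemize}
\item the \emph{regular orbit}, which accounts for the constant functions,
\item the \emph{subregular orbit}, treated by Gan--Gurevich--Jiang \cite{GGJ} and Gan \cite{Gan},
\item the \emph{short root orbit}, treated by Gan--Gurevich \cite{GG},
\item the \emph{long root orbit}, whose packets are indexed by the cuspidal representations $\tau$ of $\PGL_2$.
\end{itemize}
Baki\'c--Horawa--Li-Huerta--Sweeting \cite{BHLS} treated the last orbit for dihedral $\tau$, under some hypotheses. The purpose of this paper is to simplify their proof.

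Fix a quadratic extension $K/F$ with quadratic character $\omega$. Fix a unitary Hecke character $\chi$ of $K$ with $\chi^2\neq1$ that is \emph{conjugate-symplectic}, meaning that $\chi|_{\A_F^\times}=\omega$, and let $\tau$ be its automorphic induction. The local packet at $v$, recalled in \S\ref{ss:G2local}, is $\{\pi_v^+\}$ if $v$ splits in $K$ or $\chi_v^2=1$, and it is $\{\pi_v^+,\pi_v^-\}$ at the finitely many other places. Call a sequence of signs $\epsilon=(\epsilon_v)_v$ \emph{admissible} if
\begin{itemize}
\item $\epsilon_v=+1$ whenever $v$ splits in $K$ or $\chi_v^2=1$,
\item $\prod_v\epsilon_v=\epsilon(\half,\chi^3)$,
\end{itemize}
and put $\pi^\epsilon\coloneqq\bigotimes'_v\pi_v^{\epsilon_v}$. Let $\cA_\tau(G)$ be the sum of those irreducible $\pi\subseteq\cA_{\disc}(G)$ with $\pi_v\cong\pi_v^+$ for almost all $v$.

\begin{thmx}\label{thmA}
Assume that
\begin{enumerate}
\item $L(\half,\chi)\neq0$,
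\item $F$ is totally real, and $\chi_v(-1)=1$ at each real place $v$ that splits in $K$, where $\chi_v$ is viewed as a character of $\mathbb R^\times$.
\end{enumerate}
Then
\[
\cA_\tau(G)\cong\bigoplus_{\epsilon\text{ admissible}}\pi^\epsilon .
\]
The summand $\pi^\epsilon$ fails to be cuspidal exactly when all the $\epsilon_v$ are $+1$ and $L(\half,\chi^3)\neq0$.
\end{thmx}

Assumptions (1) and (2) are in force throughout the paper.

\begin{remark}
This is \cite[Theorem A]{BHLS} without the further assumption, made there, that $K/F$ is unramified above $2$. We know of no other proof. An endoscopic approach to $\mathsf G_2$ has recently produced multiplicity formulas for tempered endoscopic packets \cite{Tak1} and a construction of $p$-adic $A$-packets \cite{Tak2}, and work on global $A$-packets is announced in \cite{Tak1}. We make no use of it.
\end{remark}

We keep the plan of \cite{BHLS}. For a $3$-dimensional Hermitian space $V$ over $K$, the character $\chi$ determines a \emph{Howe--Piatetski-Shapiro packet} of automorphic representations $\sigma^\epsilon$ of $\PU(V)$. The dual pair $G\times\PU(V)$ in a group of type $\mathsf E_6$ gives a theta lift $\theta$, and there are two statements to prove about it.

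\begin{thmx}\label{thmB}
If $\sigma^\epsilon$ is cuspidal, then so is $\theta(\sigma^\epsilon)$. This lift is nonzero if and only if $\epsilon$ is admissible and $V$ is definite at exactly those real places where $\epsilon_v=-1$. In that case it is isomorphic to $\pi^\epsilon$.
\end{thmx}

In \cite[\S5, \S7.3]{BHLS}, the cuspidality of this lift and of the lift in the opposite direction takes a separate Fourier expansion and orbit analysis for each of three parabolic subgroups, together with two auxiliary theta correspondences. We replace these by two observations. First, a constant term of a theta lift is obtained from the corresponding constant term of the kernel, because the difference of the two is a rapidly decreasing exponential polynomial (Lemma \ref{lem:tower}). Formulas of this kind go back to Rallis \cite{Ral}, and to Ginzburg--Rallis--Soudry \cite{GRS} for $\mathsf G_2$, and are usually proved by unfolding. Our proof uses only the classical approximation of an automorphic form by its constant term \cite[I.2.10]{MW}. Second, at a split place the exponents of the minimal representation are integral, while those of our packets are half-integral.

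For non-vanishing, we follow \cite{BHLS} in looking for a nonzero torus period of $\sigma^\epsilon$. There the torus is built place by place, through a case analysis of conductors and root numbers \cite[\S6.2--6.3]{BHLS}, and is then globalized with \cite{FH}. We prescribe no local torus. Assumption (1) singles out a Hermitian line $\ell$, and we realize $\sigma^\epsilon$ on $V=\ell\oplus W$. Restriction to $\U(W)$ then produces the Jacquet--Langlands transfer of $\tau$ to $\PU(W)$. Because $L(\half,\tau)\neq0$, this has a nonzero period along \emph{some} torus, by a theorem of Suzuki--Wakatsuki \cite{SW} in the line of Waldspurger's work \cite{Wal}. The residue characteristic plays no role.

\begin{thmx}\label{thmC}
The lifts $\theta(\sigma^\epsilon)$ in Theorem \ref{thmB} span the cuspidal part of $\cA_\tau(G)$.
\end{thmx}

The main step here is that a cuspidal $\pi\subseteq\cA_\tau(G)$ has a nonzero lift to some form of $\PU_3$. For this we use the argument of \cite[\S7.2]{BHLS}, which combines Segal's Rankin--Selberg integral with the work of Gan--Savin on $\Spin_8$. The global results of Gan--Savin concern cubic \emph{fields}, so we first show that $\pi$ has a Fourier coefficient attached to a field (Lemma \ref{lem:field}).

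\begin{remark}
No result of \cite{BHLS} is used. Apart from standard facts, what we quote is stated in Theorems \ref{thm:minimal}, \ref{thm:rog}, \ref{thm:U1}, \ref{thm:SW}, \ref{thm:local} and \ref{thm:spin8} and in the proof of Corollary \ref{cor:res}. These are essentially the inputs of \cite{BHLS}, with \cite{SW} in place of \cite{FH} and without \cite{GGJ,Gan}.
\end{remark}

\subsection*{Outline}
We recall the exceptional theta lift in \S\ref{s:lifts}. In \S\ref{s:PU3} we find a nonzero torus period on $\PU_3$, and in \S\ref{s:G2} we describe the local packets and the residual spectrum of $G$. Cuspidality is proved in \S\ref{s:cusp}, Theorem \ref{thmB} in \S\ref{s:nonvan}, and Theorems \ref{thmC} and \ref{thmA} in \S\ref{s:back}.

\subsection*{Notation}
Put $\A=\A_F$ and $[H]=H(F)\backslash H(\A)$, and fix a nontrivial character $\psi$ of $F\backslash\A$. Automorphic forms are smooth and of uniform moderate growth, but need not be finite under a maximal compact subgroup. For a unipotent group $R$, we write $f_R$ for the constant term of $f$ and $f_{R,\psi'}$ for its Fourier coefficient against a character $\psi'$. The same subscripts on a local representation denote coinvariants. Parabolic induction $i_P$ is normalized.

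An \emph{exponent} of a representation of a split $p$-adic group is a character of the maximal torus that occurs in its unnormalized Jacquet module along the Borel subgroup. A character is \emph{integral} if its absolute value takes values in $q_v^{\Z}$, where $q_v$ is the order of the residue field.

\section{The exceptional theta lifts}\label{s:lifts}
This section collects known facts about the dual pair $\mathsf G_2\times\PU_3$ and the minimal representation.

\subsection{Dual pairs in $\mathsf E_6$}\label{ss:pairs}
Let $D$ be a central simple $K$-algebra of degree $3$ with an involution of the second kind, and let $J\subseteq D$ be the Jordan algebra of fixed elements. Then $G'=G'_J\coloneqq\Aut(J)^\circ$ is an inner form of $\PU_3$. If $D=\End_K(V)$ for a Hermitian space $V$, we write $J=J_V$. In this case $G'=\PU(V)$, and only the similarity class of $V$ matters. Otherwise $D$ is a division algebra and $G'$ is anisotropic.

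The Tits construction gives an adjoint group $\wt G$ of type $\mathsf E_6$ containing $G\times G'$, on which $\Aut(J)$ acts fixing $G$ pointwise; see \cite[\S6]{GS22}. Its Lie algebra is
\[
\wt\g=\g\oplus\g'\oplus(\mathbb O_0\otimes J_0),
\]
where $\mathbb O_0$ is the $7$-dimensional representation of $G$, and the trace zero subspace $J_0$ is the adjoint representation of $G'$. Consequently:
\begin{equation}\label{eq:weights}
\begin{gathered}
\text{the nonzero weights in $\wt\g$ of a maximal torus of $G$}\\
\text{(respectively $G'$) are the roots of $G$ (respectively $G'$).}
\end{gathered}
\end{equation}

\subsection{Roots and parabolics}\label{ss:parabolics}
Fix a split maximal torus $T\subseteq G$ and simple roots $\alpha$ (short) and $\beta$ (long). Let $N_\gamma\subseteq G$ be the root group of $\gamma$. The weight space $\wt\g_\gamma$ equals $\g_\gamma$ for long $\gamma$, and it is isomorphic to $J$ as a $G'$-module for short $\gamma$.

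Let $P=MN$ and $Q=LU$ be the standard maximal parabolic subgroups with $N_\alpha\subseteq M$ and $N_\beta\subseteq L$. Both Levi subgroups are $\GL_2$, with determinants $3\alpha+2\beta$ and $2\alpha+\beta$ respectively. The group $N$ is a Heisenberg group with center $Z=N_{3\alpha+2\beta}$. The center of $U$ is $Z_U=N_{3\alpha+\beta}Z$, and $\SL_2\subseteq L$ acts on it by the standard representation. So $\SL_2$ permutes the nontrivial characters of $Z_U$ transitively, both locally and globally, and those that are trivial on $Z$ have stabilizer $N_\beta$.

Let $\wt P=\wt M\wt N$ be the Heisenberg parabolic subgroup of $\wt G$ with $\wt P\cap G=P$. The center of $\wt N$ is again $Z$. The characters of $[\wt N]$ are the $\psi_X(n)=\psi(\langle X,\log n\rangle)$, for $X$ an $F$-point of
\[
\wt\X\coloneqq\wt\g_{-3\alpha-\beta}\oplus\wt\g_{-2\alpha-\beta}\oplus\wt\g_{-\alpha-\beta}\oplus\wt\g_{-\beta}.
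\]
Likewise the characters of $[N]$ are indexed by $\X\coloneqq\wt\X\cap\g$, the space of binary cubic forms. The restriction of such a character to $Z_U$ records the leading coefficient of the form. Fix a nonzero $X_0\in\g_{-3\alpha-\beta}$. Its $\wt M$-orbit $\mathcal O_{\min}$ is the punctured cone over a flag variety, and $\wt M(F)$ is transitive on $\mathcal O_{\min}(F)$.

\subsection{Local theta lifts}
Let $\Omega_v$ be the minimal representation of $\wt G(F_v)$. If $\Pi$ is an irreducible representation of $G(F_v)$ or of $G'(F_v)$, the maximal $\Pi$-isotypic quotient of $\Omega_v$ has the form $\Pi\otimes\Theta(\Pi)$, with $\Theta(\Pi)$ a representation of the other group.

\begin{theorem}\label{thm:minimal}
Let $v$ be a finite place at which $D$ is split.
\begin{enumerate}
\item Suppose that $v$ splits in $K$. Then $\wt G$ is split over $F_v$, and all exponents of $\Omega_v$ are integral.
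\item For nonzero $X\notin\mathcal O_{\min}(F_v)$ we have $(\Omega_v)_{\wt N,\psi_X}=0$. The space $(\Omega_v)_{\wt N,\psi_{X_0}}$ is a line with trivial action of $G'(F_v)$.
\item Each $\Theta(\Pi)$ has finite length. If $\Pi$ is a representation of $G(F_v)$ and $\Theta(\Pi)\neq0$, then $\Theta(\Pi)$ has a unique irreducible quotient as a representation of $\Aut(J)(F_v)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (1), $\Omega_v$ is the unramified representation attached to the subregular orbit of the dual group \cite{GS05}. That is, it is a subquotient of the principal series of $|\rho-\varpi|$, where $\rho$ is the half-sum of the positive roots and $\varpi$ is the fundamental weight of the branch node. Both lie in the root lattice of $\mathsf E_6$. For (2), see \cite[Propositions 11.5 and 11.7]{GS05}. For (3), see \cite[Theorem 1.2]{GS23} and \cite[Theorem 4.1]{BS}.
\end{proof}

\subsection{Global theta lifts}\label{ss:global}
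The representation $\Omega=\bigotimes'_v\Omega_v$ carries a compatible action of $\Aut(J)(\A)$. It has an automorphic realization $\varphi\mapsto\theta(\varphi)$ whose image is stable under $\Aut(J)(F)$ \cite[\S14.3]{GS22}. Let $(H_1,H_2)$ be $(G,G')$ or $(G',G)$. For a cusp form $f$ on $H_2$, put
\[
\theta(\varphi,f)(h)\coloneqq\int_{[H_2]}\theta(\varphi)(hg)\ol{f(g)}\,dg\qquad(h\in H_1(\A)).
\]
This is an automorphic form on $H_1$, by the correspondence of infinitesimal characters \cite{HPS,Li}. For an irreducible cuspidal representation $\Pi$ of $H_2(\A)$, let $\theta(\Pi)$ be the span of these forms over $\varphi\in\Omega$ and $f\in\Pi$. We write $\theta_J$ when $J$ varies. For finite $v$, the $H_1(F_v)$-module $\theta(\Pi)$ is by construction a quotient of a direct sum of copies of $\Theta(\Pi_v)$.

Abbreviate $\theta(\varphi)_{\wt N,\psi_X}$ to $\theta(\varphi)_X$. For $x\in J=\wt\g_\alpha$, put $X_x\coloneqq\exp(x)\cdot X_0\in\wt\X(F)$.

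\begin{lemma}\label{lem:coefficient}
Let $J=J_V$, and let $G'_x\subseteq G'$ be the stabilizer of $x\in J$. Then $G'_x$ is also the stabilizer of $X_x$. The functions $\theta(\varphi)_{X_x}$ are left $G'_x(\A)$-invariant, and they are not all zero.
\end{lemma}
\begin{proof}
The map $x\mapsto X_x$ is $G'$-equivariant. It is injective because its component $x\mapsto[x,X_0]$ is. This proves the first claim. Since $\theta(\varphi)_{X_x}(g)=\theta(\varphi)_{X_0}(\exp(-x)g)$, we may take $x=0$ in the others.

By Theorem \ref{thm:minimal}.(2), the function $h\mapsto\theta(\varphi)_{X_0}(h)$ on $[G']$ is invariant under the finite adelic points of $G'$. By real approximation it is constant. As $\varphi$ is arbitrary, this is the asserted invariance.

The forms $\theta(\varphi)$ are not all left $Z_U(\A)$-invariant, since $\Omega$ is not a character. By \S\ref{ss:parabolics}, one of them has a nonzero coefficient for a nontrivial character of $[Z_U]$ that is trivial on $Z$. Hence $\theta(\varphi)_X\neq0$ for some $X\neq0$. By Theorem \ref{thm:minimal}.(2), this $X$ is $\wt M(F)$-conjugate to $X_0$.
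\end{proof}

\section{Automorphic representations of $\PU_3$}\label{s:PU3}
After recalling Rogawski's classification, we realize the representations that we need by theta series, as in Gelbart--Rogawski \cite{GR}. We choose the Hermitian space so that a nonzero torus period is visible.

\subsection{Howe--Piatetski-Shapiro packets}\label{ss:HPS}
Let $V$ be a $3$-dimensional Hermitian space. Since $3$ is odd, representations of $\PU(V)$ are the same as representations of $\U(V)$ with trivial central character, locally and globally.

If $V_v$ is not definite, let $\sigma_v^+$ be the Langlands quotient of the principal series of
\[
\diag(a,b,\ol a^{-1})\mapsto\chi_v(a)\chi_v(b)^{-1}|a|_{K_v}^{1/2}.
\]
If moreover $v$ is not split, let $\sigma_v^-$ be the other member of Rogawski's local $A$-packet, denoted by $\pi^s(\xi)$ in \cite{Rog90}. At a non-split real place, write $\chi_v(z)=(z/\sqrt{z\ol z})^{n_v}$ with $n_v$ odd. If $V_v$ is definite, then $\sigma_v^+$ is undefined, and $\sigma_v^-$ is the representation with infinitesimal character $(\frac{n_v+1}2,\frac{n_v-1}2,-n_v)$. Define $\cA_\chi(\PU(V))$ from the $\sigma_v^+$ as $\cA_\tau(G)$ was defined from the $\pi_v^+$.

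\begin{theorem}[Rogawski]\label{thm:rog}\hfill
\begin{enumerate}
\item The space $\cA_\chi(\PU(V))$ is the multiplicity-free sum of the $\sigma^\epsilon\coloneqq\bigotimes'_v\sigma_v^{\epsilon_v}$, over the $\epsilon$ such that each factor is defined, almost all signs are $+1$, and $\prod_v\epsilon_v=\epsilon(\half,\chi^3)$. Such a $\sigma^\epsilon$ fails to be cuspidal exactly when all signs are $+1$ and $L(\half,\chi^3)\neq0$.
\item Let $\sigma\subseteq\cA_{\disc}(G'_J)$ be irreducible. Suppose that its Satake eigenvalues have absolute values $q_v^{1/2},1,q_v^{-1/2}$ at almost all split places. Then $J=J_V$ for some $V$, and $\sigma\subseteq\cA_{\chi'}(\PU(V))$ for some conjugate-symplectic $\chi'$.
\end{enumerate}
\end{theorem}

The classification is in \cite[\S13.3, \S14.6]{Rog90}, with division algebras covered by Theorem 14.6.3 there. The multiplicities and the cuspidality criterion are in \cite[\S1]{Rog92}. In (2), the remaining packets are either characters or are excluded by the bound of \cite[I, Corollary 2.5]{JS}.

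Scaling $V$ by $a\in F^\times$ multiplies its determinant by $a^3$, and a real signature in dimension $3$ is determined by definiteness and the sign of the determinant. So Landherr's theorem shows that
\begin{equation}\label{eq:similar}
\text{$V$ is determined up to similarity by the set of its definite places.}
\end{equation}

\subsection{Theta lifts from $\U_1$}
Let $V$ now have any dimension $n$. Put $d(V_v)=\omega_v((-1)^{n(n-1)/2}\det V)$, and let $\HH$ denote the hyperbolic plane. Fix a nonzero $\delta\in K$ of trace zero. Together with $\psi$, a conjugate-symplectic character $\mu$ gives a Weil representation $\cS_\mu(V)$ of $\U(V)(\A)$ \cite{Kud}, with theta series $\vartheta(\phi)$ for $\phi\in\cS_\mu(V)$. For an orthogonal sum,
\begin{equation}\label{eq:product}
\vartheta(\phi_1\otimes\phi_2)(h_1,h_2)=\vartheta(\phi_1)(h_1)\,\vartheta(\phi_2)(h_2).
\end{equation}
Identify $\U_1$ with the center of $\U(V)$, and let $\sigma_\mu(V)$ be the space of the forms
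\[
f_\phi(h)\coloneqq\int_{[\U_1]}\vartheta(\phi)(zh)\,dz .
\]
This is the theta lift of the trivial character of $\U_1$ for the splitting characters $(\mu,\mu^n)$. Let $\sigma_\mu(V_v)$ be the local theta lift. We omit $\mu$ when $\mu=\chi$.

\begin{theorem}[{\cite[Proposition 3.4]{Rog92}, \cite[Theorem 0.4]{Yan}}]\label{thm:U1}
For each $v$ there is a unique Hermitian line $\ell_v(\mu)$, depending only on $\mu_v$, with $\sigma_\mu(\ell_v(\mu))\neq0$. The signs $e_v(\mu)\coloneqq d(\ell_v(\mu))$ are almost all $+1$, and their product is $\epsilon(\half,\mu)$. A global line $\ell$ has $\sigma_\mu(\ell)\neq0$ if and only if $\ell_v\cong\ell_v(\mu)$ for all $v$ and $L(\half,\mu)\neq0$.
\end{theorem}

At a non-split real place, the weights of $\U_1$ on $\cS_\chi$ are $\frac{n_v+1}2+\Z_{\geq0}$ for one line and $\frac{n_v-1}2-\Z_{\geq0}$ for the other. So $\ell_v(\chi)$ depends only on the sign of $n_v$, and
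\begin{equation}\label{eq:samesign}
e_v(\chi)=e_v(\chi^3)\quad\text{if $v$ is real, if $v$ is split, or if $\chi_v^2=1$.}
\end{equation}

We also use the following standard properties; see \cite{MVW,Ral,GR}.
\begin{enumerate}
\item[(a)] \emph{Howe duality.} If $\sigma(V)$ is nonzero and cuspidal, it is irreducible with local components $\sigma(V_v)$. For almost all $v$, this component has base change $\chi_v\boxplus\chi_v^{-1}$ if $n=2$, and it is $\sigma_v^+$ if $n=3$.
\item[(b)] \emph{The global tower property.} For $n=2$, the space $\sigma(V)$ is cuspidal because $\chi^2\neq1$. For $n=3$, it is cuspidal unless $V=\HH\oplus\ell'$ with $\sigma_{\chi^3}(\ell')\neq0$.
\item[(c)] \emph{The local tower property.} Let $v$ be non-split and $V_v=\HH\oplus\ell'$, with $\ell'$ a line. If $\ell'\cong\ell_v(\chi^3)$, then $\sigma(V_v)\cong\sigma_v^+$. If not, and $v$ is finite, then $\sigma(V_v)$ is supercuspidal.
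\item[(d)] \emph{First occurrence.} For $n=2$, we have $\sigma(V_v)\neq0$ if $V_v$ is isotropic, and also if $v$ is finite and $\chi_v^2\neq1$.
\end{enumerate}
Let us explain the characters that appear. In the mixed model of $\cS_\chi(\HH\oplus V_0)$, evaluation at $0$ is a map to $\cS_\chi(V_0)$ under which $\diag(a,1,\ol a^{-1})$ acts by $\chi(a)|a|_K^{1/2}$. So the action of the center on $\cS_\chi(V_0)$ is twisted by $\chi|_{\U_1}$. Since $\chi(z/\ol z)=\chi^2(z)$, this twist is trivial exactly when $\chi^2=1$, and it turns $\cS_\chi(\ell')$ into $\cS_{\chi^3}(\ell')$. In the first case of (c), the same map embeds $\sigma(V_v)$ in the principal series of $\chi_v(a)\chi_v(b)^{-1}|a|_{K_v}^{-1/2}$, whose socle is $\sigma_v^+$. In (d), the first case is in the stable range. In the second, the trivial character does not occur in dimension $0$, and its first occurrences in the two even towers add up to $4$ \cite{SZ}.

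\subsection{Torus periods}
\begin{theorem}[{\cite[\S1.4]{SW}; compare \cite{Wal}}]\label{thm:SW}
Let $\tau'$ be an infinite-dimensional cuspidal representation of the projective unit group of a quaternion algebra over $F$. If $L(\half,\tau')\neq0$, then $\tau'$ has a nonzero period along some anisotropic maximal torus.
\end{theorem}

The next lemma rests on the classical relation between lifts from $\U_1$ to $\U_2$ and dihedral forms on quaternion algebras \cite{Har}. For a similar passage between toric periods of related groups, see \cite[\S9]{AP}.

\begin{lemma}\label{lem:plane}
Let $W$ be a Hermitian plane with $\sigma(W_v)\neq0$ at all non-split $v$. Then $\sigma(W)$ has a nonzero period along some anisotropic maximal torus of $\U(W)$.
\end{lemma}
\begin{proof}
First, $\sigma(W)\neq0$. For large $S$, the Rallis inner product formula \cite{Yam,GQT} expresses $\|f_\phi\|^2$ as a nonzero multiple of
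\[
L^S(1,\chi^2)\prod_{v\in S}\int_{\U_1(F_v)}\langle z\phi_v,\phi_v\rangle\,dz .
\]
The $L$-value is nonzero. At a non-split place $\U_1(F_v)$ is compact, and we take $\phi_v$ invariant. At a split place $z$ acts on functions on $F_v^2$ by a twisted dilation, and we take a narrow bump function around a nonzero vector.

The group $H\coloneqq\PU(W)$ is the projective unit group of a quaternion algebra. The image $H^+$ of $\U(W)(\A)$ is an open normal subgroup of $H(\A)$. By the Hasse norm theorem, $H(F)\cap H^+$ is the image of $\U(W)(F)$. Hence each $f\in\sigma(W)$ extends to a cusp form $\wt f$ on $H$: set $\wt f(\gamma u)=f(u)$ for $\gamma\in H(F)$ and $u\in\U(W)(\A)$, and set $\wt f=0$ outside the subgroup $H(F)H^+$.

Let $\tau'$ be an irreducible summand of the representation generated by the $\wt f$. Its pullback to $\U(W)(\A)$ contains $\sigma(W)$, so by (a) its base change is $\chi\boxplus\chi^{-1}$ at almost all places. Thus $\tau'$ is the Jacquet--Langlands transfer of $\tau$, and $L(\half,\tau')=L(\half,\chi)\neq0$. Theorem \ref{thm:SW} gives an anisotropic maximal torus $T_1\subseteq H$, a form $f\in\sigma(W)$ and an element $h\in H(\A)$ with $\int_{[T_1]}\wt f(th)\,dt\neq0$.

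Let $T_0\subseteq\U(W)$ be the preimage of $T_1$. Integration over $[T_1]$ is an average of translates of integration over $[T_0]$. So after changing $h$ we have $\int_{[T_0]}\wt f(th)\,dt\neq0$. In view of the support of $\wt f$, we can write $h=\gamma u$ as above. The last integral is then the period of $f(\,\cdot\,u)$ along $\gamma^{-1}T_0\gamma$.
\end{proof}

Call a sequence $\epsilon$ \emph{residual} if all its signs are $+1$ and $L(\half,\chi^3)\neq0$. A residual sequence is admissible.

\begin{prop}\label{prop:period}
Let $\epsilon$ be admissible and not residual. There is a $3$-dimensional Hermitian space $V=\ell\oplus W$, with $\ell$ a line, that is definite at exactly the real places with $\epsilon_v=-1$, and such that $\sigma^\epsilon\subseteq\cA_\chi(\PU(V))$ is cuspidal and has a nonzero period along an anisotropic maximal torus $T_0$ of $\U(W)\subseteq\PU(V)$.
\end{prop}
\begin{proof}
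Since $L(\half,\chi)\neq0$, we have $\epsilon(\half,\chi)=1$. By Theorem \ref{thm:U1}, the $\ell_v(\chi)$ are the completions of a global line $\ell$, and $\sigma(\ell)\neq0$. The signs $\epsilon_ve_v(\chi)e_v(\chi^3)$ have product $1$, and at real places they equal $\epsilon_v$ by \eqref{eq:samesign}. So there is a Hermitian plane $W$ with
\[
d(W_v)=\epsilon_v\,e_v(\chi)\,e_v(\chi^3)\quad\text{for all }v,
\]
and with $W_v\cong\ell_v\oplus\ell_v$ at the real places where $\epsilon_v=-1$. The space $V\coloneqq\ell\oplus W$ is definite at the required places, and $d(V_v)=\epsilon_ve_v(\chi^3)$.

We check that $\sigma(W_v)\neq0$ for non-split $v$. If $v$ is finite and $\chi_v^2\neq1$, this is (d). If $v$ is real and $\epsilon_v=-1$, then $\sigma(W_v)$ contains $\sigma(\ell_v)\otimes\sigma(\ell_v)$. In the remaining cases $d(W_v)=1$ by \eqref{eq:samesign}, so $W_v$ is isotropic and (d) applies again.

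Let $T_0$ be given by Lemma \ref{lem:plane}. It contains the center of $\U(W)$. Give all compact groups volume $1$. Then \eqref{eq:product} yields
\[
\int_{[T_0]}f_{\phi_1\otimes\phi_2}(1,t)\,dt
=\int_{[\U_1]}\int_{[T_0]}\vartheta(\phi_1)(z)\,\vartheta(\phi_2)(zt)\,dt\,dz
=f_{\phi_1}(1)\int_{[T_0]}f_{\phi_2}(t)\,dt,
\]
which is nonzero for suitable $\phi_1$ and $\phi_2$.

It remains to identify $\sigma(V)$. It is cuspidal by (b) and Theorem \ref{thm:U1}, because $\epsilon$ is not residual. By (a) and Theorem \ref{thm:rog}.(1), it equals $\sigma^{\epsilon'}$ for some $\epsilon'$. At the split places and the definite places only one sign is available, and it is $\epsilon_v$. At all other places $\epsilon'_v=\epsilon_v$ by (c).
\end{proof}

\section{Automorphic representations of $\mathsf G_2$}\label{s:G2}
Here we recall the local packets of $G$ and their relation to those of $\PU_3$. We then determine the non-cuspidal part of $\cA_\tau(G)$.

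\subsection{Local $A$-packets}\label{ss:G2local}
The packets are the same as in \cite{BHLS}. For every $v$, let $\pi_v^+$ be the Langlands quotient of $i_Q(\tau_v|\det|^{1/2})$. For finite non-split $v$ with $\chi_v^2\neq1$, let $\pi_v^-$ be the maximal semisimple quotient of $\Theta(\sigma_v^-)$. For real non-split $v$, let $\pi_v^-$ be the quaternionic discrete series representation with Harish-Chandra parameter $(\frac{|n_v|+1}2,\frac{|n_v|-1}2,-|n_v|)$, in coordinates where the simple roots are $(1,-1,0)$ and $(-1,2,-1)$.

\begin{theorem}\label{thm:local}
When $\pi_v^-$ is defined, it is irreducible and tempered, and in particular differs from $\pi_v^+$. Suppose that $\sigma_v^{\epsilon_v}$ is defined. Let $\pi$ be an irreducible representation of $G(F_v)$, assumed unitarizable if $v$ is real. Then
\[
\dim\Hom_{G(F_v)\times G'(F_v)}(\Omega_v,\pi\otimes\sigma_v^{\epsilon_v})=
\begin{cases}1&\text{if $\pi_v^{\epsilon_v}$ is defined and $\pi\cong\pi_v^{\epsilon_v}$,}\\0&\text{otherwise,}\end{cases}
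\]
with one exception: if $v$ is real, $V_v$ is indefinite and $\epsilon_v=-1$, the space is always zero.
\end{theorem}

For finite $v$, this is \cite[Theorems 4.10 and 4.12]{AHRR}. For real $v$, it follows from \cite[Theorem 5.2]{HPS} in the definite case, from \cite[Theorem 11.3.1]{BLS} in the indefinite non-split case, and from \cite{LS} with \cite[Theorem 8.1]{Li} in the split case. The last case uses assumption (2), which makes $\sigma_v^+$ spherical.

\begin{corollary}\label{cor:support}
Let $v$ be a finite place at which $D$ is split.
\begin{enumerate}
\item All irreducible subquotients of $\Theta(\sigma_v^+)$ have the cuspidal support of $\pi_v^+$.
\item If $v$ splits in $K$, the irreducible $G'(F_v)$-quotients of $\Theta(\pi_v^+)$ are $\sigma_v^+$ and its contragredient.
\item If $v$ splits in $K$, every irreducible subquotient of $\Theta(\sigma_v^+)$ or of $\Theta(\pi_v^+)$ lies in a principal series and has no integral exponent.
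\end{enumerate}
\end{corollary}
\begin{proof}
A representation of finite length is a direct sum of pieces with a single cuspidal support, and each piece has an irreducible quotient. So (1) follows from Theorem \ref{thm:local}. Part (2) follows from Theorem \ref{thm:minimal}.(3), since the outer automorphism of $\PGL_3$ takes an irreducible representation to its contragredient.

For (3), the cuspidal supports in question are therefore those of $\pi_v^+$, $\sigma_v^+$ and $(\sigma_v^+)^\vee$. Each is a character of the maximal torus with absolute value $|\gamma|^{1/2}$ for a root $\gamma$. For both $G$ and $\PGL_3$, the character lattice contains the half-sum of the positive roots, but it does not contain half of any root.
\end{proof}

\subsection{The residual spectrum}
Let $\Std$ be the $7$-dimensional representation of $\mathsf G_2(\C)$. It carries the Satake parameters of the $\pi_v^+$ to those of the isobaric sum
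\begin{equation}\label{eq:std}
\tau|\cdot|^{1/2}\boxplus\tau|\cdot|^{-1/2}\boxplus\omega\boxplus\AI(\chi^2),
\end{equation}
where $\AI$ denotes automorphic induction and $\omega\boxplus\AI(\chi^2)=\Ad\tau$.

\begin{lemma}\label{lem:datum}
Let $\rho$ be a cuspidal representation of $T$, $M$ or $L$, not necessarily unitary. Suppose that $\pi_v^+$ is a subquotient of the representation induced from $\rho_v$ for almost all $v$. Then the group is $L$, and $\rho\cong\tau|\det|^{\pm1/2}$.
\end{lemma}
\begin{proof}
Apply $\Std$ and use the uniqueness of isobaric decompositions \cite[II, Theorem 4.4]{JS}. For $T$ we get seven Hecke characters, one of which is trivial. For $M$ we get $\rho\boxplus\rho^\vee\boxplus\omega_\rho\boxplus\omega_\rho^{-1}\boxplus1$, where $\omega_\rho$ is the central character. But \eqref{eq:std} does not contain the trivial character, because $\chi^2\neq1$. For $L$ we get $\rho\boxplus\rho^\vee\boxplus\Ad\rho$, and the constituents of $\Ad\rho$ are unitary \cite{GJ}. So $\rho$ is one of the first two terms of \eqref{eq:std}.
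\end{proof}

\begin{corollary}\label{cor:res}
The residual part of $\cA_\tau(G)$ is $\bigotimes'_v\pi_v^+$ if $L(\half,\chi^3)\neq0$, and it is zero otherwise.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:datum}, only residues at $s=\half$ of the Eisenstein series of $i_Q(\tau|\det|^s)$ contribute. By \cite[Theorem 5.1]{Kim} (see also \cite{Zam}), they span one copy of $\bigotimes'_v\pi_v^+$ if $L(\half,\tau,\mathrm{Sym}^3)\neq0$, and they vanish otherwise. Finally, $L(s,\tau,\mathrm{Sym}^3)=L(s,\chi)L(s,\chi^3)$.
\end{proof}

\section{Between $\PU_3$ and $\mathsf G_2$: cuspidality}\label{s:cusp}
We treat the two directions of the lift together. As in \S\ref{ss:global}, the pair $(H_1,H_2)$ is $(G,G')$ or $(G',G)$.

\subsection{Constant terms}
Let $\lambda$ be a cocharacter of $H_1$ over $F$. Let $R\subseteq H_1$ and $\wt R\subseteq\wt G$ be the unipotent subgroups whose Lie algebras are the sums of the positive weight spaces of $\lambda$. They are unipotent radicals of parabolic subgroups, and $H_2$ normalizes $\wt R$.

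\begin{lemma}\label{lem:tower}
For every $\varphi\in\Omega$ and every cusp form $f$ on $H_2$,
\[
\theta(\varphi,f)_R(h)=\int_{[H_2]}\theta(\varphi)_{\wt R}(hg)\ol{f(g)}\,dg .
\]
\end{lemma}
\begin{proof}
Put $\Phi=\theta(\varphi)$. For real $t\geq1$, let $a_t=\lambda(t)$, placed diagonally at the archimedean places. We claim that for each $k$ there is an $m$ such that
\begin{equation}\label{eq:estimate}
|\Phi(ua_tx)-\Phi_{\wt R}(a_tx)|\ll t^{-k}\|x\|^m\qquad(u\in\wt R(\A),\ x\in\wt G(\A),\ t\geq1).
\end{equation}
The argument is that of \cite[I.2.10]{MW}. The function $\xi(u)=\Phi(ua_tx)$ on the compact space $[\wt R]$ is right invariant under a congruence subgroup of some level $n\ll\|x\|^c$. Now $\Ad(a_t^{-1})$ contracts the Lie algebra of $\wt R$ by a factor of at least $t$, and $\Phi$ has uniform moderate growth. Hence the derivatives of order $j$ of $\xi$ are $O_j(t^{r-j}\|x\|^{r+cj})$, with $r$ and $c$ independent of $j$.

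Filter $\wt R$ by the subgroups $\wt R_i$ of weight $\geq i$, so that $\wt R_i/\wt R_{i+1}$ is central in $\wt R/\wt R_{i+1}$. Then $\xi_{\wt R_{i+1}}-\xi_{\wt R_i}$ is the sum of the nonconstant terms of a Fourier series on $[\wt R_i/\wt R_{i+1}]$, whose frequencies lie in $n^{-1}$ times a fixed lattice. For large $j$, integrating by parts $j$ times bounds this sum by $O_j(n^jt^{r-j}\|x\|^{r+cj})$. Summing over $i$ proves \eqref{eq:estimate}.

Take $x=hg$ in \eqref{eq:estimate}. Integrate over $u\in[R]$, and integrate against $\ol{f(g)}$ over a fundamental domain contained in a Siegel set of $H_2$. The rapid decay of $f$ absorbs $\|g\|^m$, so
\[
\Delta(t)\coloneqq\theta(\varphi,f)_R(a_th)-\int_{[H_2]}\Phi_{\wt R}(a_thg)\ol{f(g)}\,dg
\]
is $O(t^{-k})$ for every $k$.

On the other hand, $a_t$ is central in both Levi subgroups. Since $\Phi$ is finite under the center of the enveloping algebra, one nonzero polynomial in $t\frac d{dt}$ kills $\Phi_{\wt R}(a_tx)$ for all $x$. The same holds for the automorphic form $\theta(\varphi,f)$. So $\Delta$ is a finite linear combination of functions $t^s(\log t)^i$. Being rapidly decreasing, it vanishes identically. Now set $t=1$.
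\end{proof}

\subsection{Cuspidality}
\begin{theorem}\label{thm:cusp}\hfill
\begin{enumerate}
\item If $\sigma\subseteq\cA_\chi(\PU(V))$ is irreducible and cuspidal, then $\theta(\sigma)$ is cuspidal.
\item If $\pi\subseteq\cA_\tau(G)$ is irreducible and cuspidal, then $\theta_J(\pi)$ is cuspidal for every $J$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (2) we may assume that $G'$ is isotropic, so that $J=J_V$ and $G'$ has a Borel subgroup. Write $\Pi$ for $\sigma$ or $\pi$. Let $M_1R\subseteq H_1$ be $Q=LU$ in case (1) and the Borel subgroup in case (2), and let $\lambda$ be a cocharacter defining it. We first show that the constant term of $\theta(\Pi)$ along $R$ is zero.

Choose a finite split place $v$ at which $\Pi_v$ is $\sigma_v^+$ or $\pi_v^+$. Let $\mathcal Y$ be the span of the restrictions of the functions $\theta(\varphi,f)_R$ to $M_1(F_v)$, for $\varphi\in\Omega$ and $f\in\Pi$. As $\theta(\Pi)$ is stable under translation, it suffices to show that $\mathcal Y=0$. As a representation of $M_1(F_v)$, the space $\mathcal Y$ is
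\begin{enumerate}
\item[(i)] a quotient of a sum of copies of $\Theta(\Pi_v)_R$, by \S\ref{ss:global},
\item[(ii)] a quotient of a sum of copies of $(\Omega_v)_{\wt R}$, by Lemma \ref{lem:tower}.
\end{enumerate}
In case (1), put $T_1=T$ and $\mathcal Y_1=\mathcal Y_{N_\beta}$. In case (2), put $T_1=M_1$ and $\mathcal Y_1=\mathcal Y$. In both cases $T_1$ is a maximal torus of $H_1$ that splits over $F_v$.

Suppose that $\mathcal Y\neq0$. By (i) and Corollary \ref{cor:support}.(3), the space $\mathcal Y_1$ is nonzero and contains a character $\nu$ of $T_1(F_v)$ that is not integral. By \eqref{eq:weights} and the equality $\wt\g_\beta=\g_\beta$, the group $\wt RN_\beta$ in case (1), or $\wt R$ in case (2), is the unipotent radical of a parabolic subgroup of $\wt G$ whose Levi subgroup is the centralizer of $T_1$. So (ii) shows that $\nu$ is the restriction to $T_1(F_v)$ of an exponent of $\Omega_v$. This contradicts Theorem \ref{thm:minimal}.(1). Hence $\mathcal Y=0$, which proves (2).

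In case (1), we now know that the constant terms along $Q$, and hence along the Borel subgroup, vanish. So the constant terms along $P$ are cuspidal on $M$. If they were not all zero, then $\theta(\sigma)$ would share an irreducible subquotient with $i_P(\rho)$ for some cuspidal representation $\rho$ of $M$ \cite{Lan}. By Corollary \ref{cor:support}.(1), almost all components of that subquotient would be $\pi_v^+$. Lemma \ref{lem:datum} excludes this.
\end{proof}

\section{From $\PU_3$ to $\mathsf G_2$: non-vanishing}\label{s:nonvan}
We show that the period found in \S\ref{s:PU3} forces the lift to be nonzero, and we deduce Theorem \ref{thmB}.

\subsection{Torus periods and Fourier coefficients}
The following is a variant of \cite[\S6.1]{BHLS}. As there, the action of $\wt N$ is used to separate orbits. We do this adelically, so we need neither a description of the other orbits nor any local analysis of periods.

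\begin{prop}\label{prop:criterion}
Let $V=\ell\oplus W$ be $3$-dimensional, with $\ell$ a line, and let $T_0$ be an anisotropic maximal torus of $\U(W)\subseteq G'=\PU(V)$. If an irreducible cuspidal representation $\sigma$ of $G'(\A)$ has a nonzero period along $T_0$, then $\theta(\sigma)\neq0$.
\end{prop}
\begin{proof}
Multiplying a regular element of the Lie algebra of $\U(\ell)\times T_0$ by $\delta$ gives an $x\in J_V$ with $G'_x=T_0$. The torus $T_0$ is the restriction of scalars of the norm one torus of $(K\otimes F')/F'$, for some quadratic \'etale $F$-algebra $F'$. So $T_0$-torsors satisfy the Hasse principle, by the Hasse norm theorem. With Lemma \ref{lem:coefficient}, this gives
\begin{equation}\label{eq:hasse}
\wt\X(F)\cap G'(\A)\cdot X_x=G'(F)\cdot X_x .
\end{equation}

Choose $f\in\sigma$ with nonzero period, and choose $\varphi$ with $\theta(\varphi)_{X_x}(1)\neq0$. Define a measure $\nu$ on $\wt\X(\A)$ by
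\[
\int\Psi\,d\nu=\int_{[G']}\sum_{X\in\wt\X(F)}\Psi(h^{-1}X)\,\theta(\varphi)_X(h)\,\ol{f(h)}\,dh
\]
for bounded Borel functions $\Psi$. It is a finite complex measure, because $\sum_X|\theta(\varphi)_X(h)|$ has moderate growth (integrate by parts) and $f$ decreases rapidly. For $n\in\wt N(\A)$ we have $\theta(n\varphi)_X(h)=\psi_{h^{-1}X}(n)\,\theta(\varphi)_X(h)$. Therefore the Fourier transform of $\nu$ at $n$ is $\theta(n\varphi,f)_Z(1)$.

Suppose that $\theta(\sigma)=0$. Then $\nu=0$. Given $b\in C_c(T_0(\A)\backslash G'(\A))$, define $\Psi(h^{-1}X_x)=b(h)$, and let $\Psi$ vanish off the orbit $G'(\A)\cdot X_x$. Unfolding with \eqref{eq:hasse} and Lemma \ref{lem:coefficient}, we get
\[
0=\int_{T_0(\A)\backslash G'(\A)}b(h)\,\theta(\varphi)_{X_x}(h)\int_{[T_0]}\ol{f(th)}\,dt\,dh .
\]
The function multiplying $b$ is continuous, and it is nonzero at $h=1$. Since $b$ is arbitrary, this is a contradiction.
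\end{proof}

\subsection{The lifts of the Howe--Piatetski-Shapiro packets}
\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thm:cusp}.(1), the lift $\theta(\sigma^\epsilon)$ is cuspidal, and so it is semisimple and unitarizable. The multiplicity in it of an irreducible $\pi$ is at most
\[
\dim\Hom_{G(\A)\times G'(\A)}(\Omega,\pi\otimes\sigma^\epsilon).
\]
By Theorem \ref{thm:local}, this dimension is at most $1$. It is zero unless $\epsilon$ is admissible, $V$ is definite at exactly the real places with $\epsilon_v=-1$, and $\pi\cong\pi^\epsilon$.

Conversely, suppose that $\epsilon$ and $V$ satisfy these conditions. Since $\sigma^\epsilon$ is cuspidal, $\epsilon$ is not residual. By \eqref{eq:similar}, we may assume that $V$ is the space in Proposition \ref{prop:period}. Then $\theta(\sigma^\epsilon)\neq0$ by Proposition \ref{prop:criterion}.
\end{proof}

\section{From $\mathsf G_2$ to $\PU_3$}\label{s:back}
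It remains to show that there are no further cusp forms in $\cA_\tau(G)$. Throughout this section, $\pi\subseteq\cA_\tau(G)$ is irreducible and cuspidal.

\subsection{Cubic fields}
An irreducible binary cubic form $X\in\X(F)$ defines a cubic field $E$, and we then say that the character $\psi_X$ of $[N]$ has \emph{type $E$}. The following lemma globalizes a local Fourier coefficient, in the spirit of Howe's work on forms of low rank \cite{How}.

\begin{lemma}\label{lem:field}
For some cubic field $E$, the representation $\pi$ has a nonzero Fourier coefficient of type $E$.
\end{lemma}
\begin{proof}
Choose a finite split place $v$ such that $\pi_v\cong\pi_v^+$ and $\chi_v=(\eta,\eta^{-1})$ is unramified. The representation $i_P(\eta\circ\det)$ is irreducible, by work of Mui\'c \cite[Proposition 3.1(iii)]{GS23}. It has the same Satake parameter as $\pi_v$, so it is $\pi_v$. The open Bruhat cell gives an $N(F_v)$-submodule $C_c^\infty(N(F_v))$, and hence $(\pi_v)_{N,\psi_X}\neq0$ for all $X\in\X(F_v)$.

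Let $Y\subseteq\X(F_v)$ be the open set of irreducible forms. Fix a nontrivial character $\psi_1$ of $[Z_U]$ that is trivial on $Z$, and put $\mathcal M=(\pi_v)_{Z_U,\psi_1}$. This is a module for the abelian group $(N/Z)(F_v)$. Let $\mathcal M^0$ be the submodule of vectors that vanish in $\mathcal M_{N,\psi_X}$ for every $X\notin Y$. Then $\mathcal M^0\neq0$. Indeed, choose $X_1\in Y$ such that $\psi_{X_1}$ extends $\psi_1$, and choose a vector with nonzero image in $\mathcal M_{N,\psi_{X_1}}$. Its average against $\psi_{X_1}^{-1}$ over a large compact open subgroup is a nonzero element of $\mathcal M^0$.

By \S\ref{ss:parabolics} and \cite{BZ}, the map $w\mapsto(l\mapsto\text{image of }lw\text{ in }\mathcal M)$ identifies the kernel of $\pi_v\to(\pi_v)_{Z_U}$ with the compact induction of $\mathcal M$ from $N_\beta(F_v)$ to $\SL_2(F_v)$. So this kernel contains a vector $w\neq0$ all of whose $\SL_2(F_v)$-translates have image in $\mathcal M^0$. Since $G(F)$ is dense in $G(F_v)$, we can choose $f=w\otimes f^v\in\pi$ with $f(1)\neq0$. Expanding along $Z_U$ and then along $N/Z$ gives
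\[
f(1)=f_{Z_U}(1)+\sum_{\gamma\in N_\beta(F)\backslash\SL_2(F)}\ \sum_{\substack{X\in\X(F)\\ \psi_X|_{Z_U}=\psi_1}}f_{N,\psi_X}(\gamma).
\]
By the choice of $w$, the first term and all terms with $X\notin Y$ vanish. So some $X$ that is irreducible over $F_v$, and therefore over $F$, contributes.
\end{proof}

\subsection{Non-vanishing}
Let $E$ be a cubic field, and let $G_E\supseteq G$ be the associated quasi-split form of $\Spin_8$. For each $J$ as in \S\ref{ss:pairs} and each embedding $i\colon E\hookrightarrow J$, let $H_i\subseteq\Aut(J)$ be the stabilizer of $i$. There is a homomorphism $G_E\to\wt G$ that extends the inclusion of $G$ and whose image commutes with $H_i$ \cite[\S6]{GS22}. The quotient $[H_i]$ is compact. A \emph{theta lift from $H_i$} is a function on $[G_E]$ of the form
\[
g\mapsto\int_{[H_i]}\theta_J(h\varphi)(g)\,\ol{r(h)}\,dh,
\]
where $r$ is an automorphic form on $H_i$. Let $I(s)$ be the normalized induction of $(\omega|\cdot|^s)\circ\det$ from the Heisenberg parabolic subgroup of $G_E$, and let $\mathcal E(\phi_s)$ be the Eisenstein series of a holomorphic section $\phi_s$.

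\begin{theorem}[Segal, Gan--Savin]\label{thm:spin8}\hfill
\begin{enumerate}
\item The series $\mathcal E(\phi_s)$ has at most a simple pole at $s=\half$, with square-integrable residue \cite[Theorem 4.1]{Seg18}, \cite[Theorem 5.4]{Seg19}.
\item Suppose that $\pi$ has a nonzero Fourier coefficient of type $E$, and let $S$ be large. Then there are $f\in\pi$ and $\phi_s$ with
\[
\int_{[G]}\mathcal E(\phi_s)(g)\ol{f(g)}\,dg=L^S(s+\half,\pi,\Std\otimes\omega)\,\xi(s),
\]
where $\xi$ is holomorphic and nonzero at $s=\half$ \cite[Theorem 3.1]{Seg17}.
\item Every irreducible quotient of $I(\half)_v$ is the local theta lift of the trivial representation for some embedding $E_v\hookrightarrow J_v$. In particular, it lies in the local $A$-packet that \cite{GS22} attaches to the pair $(E,K)$. See \cite[Corollary 12.11]{GS22} for finite $v$, and \cite[Appendix A]{Seg19} with \cite{GLPS} for real $v$.
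\item Every copy in $\cA_{\disc}(G_E)$ of a member of the corresponding global $A$-packet lies in the span of the theta lifts from the groups $H_i$ \cite[\S16, especially Theorem 16.8]{GS22}.
\end{enumerate}
\end{theorem}

\begin{prop}\label{prop:back}
There is a $J$ as in \S\ref{ss:pairs} with $\theta_J(\pi)\neq0$.
\end{prop}
\begin{proof}
We follow \cite[\S7.2]{BHLS}, with $E$ as in Lemma \ref{lem:field}. By \eqref{eq:std},
\[
L^S(s,\pi,\Std\otimes\omega)=L^S(s+\half,\chi)\,L^S(s-\half,\chi)\,\zeta_F^S(s)\,L^S(s,\chi^2).
\]
This has a pole at $s=1$, because $L(\half,\chi)\neq0$. By parts (1) and (2) of Theorem \ref{thm:spin8}, some $f\in\pi$ pairs nontrivially over $[G]$ with an irreducible subrepresentation of $\cA_{\disc}(G_E)$ that is a quotient of $I(\half)$. By parts (3) and (4), $f$ pairs nontrivially with a theta lift from some $H_i$. That pairing equals $\int_{[H_i]}\theta_J(h\varphi,f)(1)\,\ol{r(h)}\,dh$, so $\theta_J(\pi)\neq0$.
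\end{proof}

\subsection{The multiplicity formula}
\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{thmB}, the lifts in question span a cuspidal subrepresentation of $\cA_\tau(G)$ of finite length. Passing to its orthogonal complement, we see that it suffices to show that $\pi$ cannot be orthogonal to all of them.

By Proposition \ref{prop:back} and Theorem \ref{thm:cusp}.(2), some $\theta_J(\pi)$ is nonzero and cuspidal. Hence there are an irreducible cuspidal representation $\sigma$ of $G'_J(\A)$ and vectors $f'\in\sigma$, $f\in\pi$ and $\varphi\in\Omega$ with
\[
\langle\theta_J(\varphi,f'),f\rangle_{[G]}=\langle\theta_J(\varphi,f),f'\rangle_{[G'_J]}\neq0 .
\]
So $\theta_J(\sigma)$ is not orthogonal to $\pi$, and $\sigma_v$ is a quotient of $\Theta(\pi_v)$ for all finite $v$. By Corollary \ref{cor:support}.(2), at almost all split places $\sigma_v$ is the representation $\sigma_v^+$ attached to $\chi_v$ or to $\chi_v^{-1}$. Theorem \ref{thm:rog}.(2) now shows that $J=J_V$ and $\sigma\subseteq\cA_{\chi'}(\PU(V))$, where $\chi'_v=\chi_v^{\pm1}$ at almost all split places. At an inert place there is only one unramified conjugate-symplectic character. Thus $\chi'\boxplus\chi'^{-1}$ and $\chi\boxplus\chi^{-1}$ agree almost everywhere, and $\chi'=\chi^{\pm1}$ by \cite{JS}.

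Conjugating the coordinates in an orthogonal basis of $V$ defines an element $c\in\Aut(J)(F)$ that interchanges $\cA_\chi(\PU(V))$ and $\cA_{\chi^{-1}}(\PU(V))$. Since $c$ fixes $G$ pointwise and preserves $\theta(\Omega)$, we have $\theta_J(\sigma\circ c)=\theta_J(\sigma)$. So we may assume that $\chi'=\chi$, and then $\sigma$ is one of the $\sigma^\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Theorem \ref{thmB}, Theorem \ref{thm:rog}.(1) and \eqref{eq:similar}, the nonzero lifts $\theta(\sigma^\epsilon)$ are indexed by the admissible $\epsilon$ that are not residual, one for each. They are isomorphic to the pairwise non-isomorphic representations $\pi^\epsilon$. By Theorem \ref{thmC}, their direct sum is the cuspidal part of $\cA_\tau(G)$. By Corollary \ref{cor:res}, the residual part is $\pi^\epsilon$ for the residual sequence if there is one, and it is zero otherwise. Since $\cA_\tau(G)$ is the direct sum of these two parts, the theorem follows.
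\end{proof}

\begin{thebibliography}{99}
\bibitem{AHRR} R. Alonso, Q. He, M. Ray, and M. Roset, \emph{Dihedral long root A-packets of $p$-adic $G_2$ via theta correspondence}, arXiv:2308.05029.
\bibitem{AP} U. K. Anandavardhanan and D. Prasad, \emph{A local-global question in automorphic forms}, Compos. Math. \textbf{149} (2013).
\bibitem{Art} J. Arthur, \emph{Unipotent automorphic representations: conjectures}, Ast\'erisque \textbf{171--172} (1989).
\bibitem{BHLS} P. Baki\'c, A. Horawa, S. D. Li-Huerta, and N. Sweeting, \emph{Global long root $A$-packets for $\mathsf G_2$: the dihedral case}, arXiv:2405.17375.
\bibitem{BLS} P. Baki\'c, H. Y. Loke, and G. Savin, \emph{Exceptional dual pair correspondences; case of real groups of split rank one}, arXiv:2508.01551.
\bibitem{BS} P. Baki\'c and G. Savin, \emph{Howe duality for a quasi-split exceptional dual pair}, arXiv:2112.02760.
\bibitem{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976).
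\bibitem{FH} S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $GL(2)$}, Ann. of Math. \textbf{142} (1995).
\bibitem{Gan} W. T. Gan, \emph{Multiplicity formula for cubic unipotent Arthur packets}, Duke Math. J. \textbf{130} (2005).
\bibitem{GG} W. T. Gan and N. Gurevich, \emph{Nontempered A-packets of $G_2$: liftings of $\widetilde{SL}_2$}, Amer. J. Math. \textbf{128} (2006).
\bibitem{GGJ} W. T. Gan, N. Gurevich, and D. Jiang, \emph{Cubic unipotent Arthur parameters and multiplicities of square integrable automorphic forms}, Invent. Math. \textbf{149} (2002).
\bibitem{GLPS} W. T. Gan, H. Y. Loke, A. Paul, and G. Savin, \emph{A family of $\mathrm{Spin}(8)$ dual pairs: the case of real groups}, arXiv:2302.02492.
\bibitem{GQT} W. T. Gan, Y. Qiu, and S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. \textbf{198} (2014).
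\bibitem{GS05} W. T. Gan and G. Savin, \emph{On minimal representations definitions and properties}, Represent. Theory \textbf{9} (2005).
\bibitem{GS22} W. T. Gan and G. Savin, \emph{Twisted composition algebras and Arthur packets for triality $\mathrm{Spin}(8)$}, Pure Appl. Math. Q. \textbf{18} (2022); arXiv:2106.06460.
\bibitem{GS23} W. T. Gan and G. Savin, \emph{Howe duality and dichotomy for exceptional theta correspondences}, Invent. Math. \textbf{232} (2023); arXiv:2102.00372.
\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $GL(2)$ and $GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978).
\bibitem{GR} S. Gelbart and J. Rogawski, \emph{$L$-functions and Fourier--Jacobi coefficients for the unitary group $U(3)$}, Invent. Math. \textbf{105} (1991).
\bibitem{GRS} D. Ginzburg, S. Rallis, and D. Soudry, \emph{A tower of theta correspondences for $G_2$}, Duke Math. J. \textbf{88} (1997).
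\bibitem{Har} M. Harris, \emph{$L$-functions of $2\times2$ unitary groups and factorization of periods of Hilbert modular forms}, J. Amer. Math. Soc. \textbf{6} (1993).
\bibitem{How} R. Howe, \emph{Automorphic forms of low rank}, in Lecture Notes in Math. \textbf{880}, Springer, 1981.
\bibitem{HPS} J.-S. Huang, P. Pand\v zi\'c, and G. Savin, \emph{New dual pair correspondences}, Duke Math. J. \textbf{82} (1996).
\bibitem{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations} I, II, Amer. J. Math. \textbf{103} (1981).
\bibitem{Kim} H. Kim, \emph{The residual spectrum of $G_2$}, Canad. J. Math. \textbf{48} (1996).
\bibitem{Kud} S. Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. \textbf{87} (1994).
\bibitem{Lan} R. P. Langlands, \emph{On the notion of an automorphic representation}, Proc. Sympos. Pure Math. \textbf{33}, part 1, 1979.
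\bibitem{Li} J.-S. Li, \emph{The correspondences of infinitesimal characters for reductive dual pairs in simple Lie groups}, Duke Math. J. \textbf{97} (1999).
\bibitem{LS} H. Y. Loke and G. Savin, \emph{Duality for spherical representations in exceptional theta correspondences}, Trans. Amer. Math. Soc. \textbf{371} (2019).
\bibitem{MVW} C. M{\oe}glin, M.-F. Vign\'eras, and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. \textbf{1291}, Springer, 1987.
\bibitem{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
\bibitem{Ral} S. Rallis, \emph{On the Howe duality conjecture}, Compositio Math. \textbf{51} (1984).
\bibitem{Rog90} J. Rogawski, \emph{Automorphic representations of unitary groups in three variables}, Ann. of Math. Stud. \textbf{123}, Princeton Univ. Press, 1990.
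\bibitem{Rog92} J. Rogawski, \emph{The multiplicity formula for $A$-packets}, in The zeta functions of Picard modular surfaces, CRM, Montr\'eal, 1992.
\bibitem{Seg17} A. Segal, \emph{A family of new-way integrals for the standard $\mathcal L$-function of cuspidal representations of the exceptional group of type $G_2$}, Int. Math. Res. Not. (2017).
\bibitem{Seg18} A. Segal, \emph{The degenerate Eisenstein series attached to the Heisenberg parabolic subgroups of quasi-split forms of $\mathrm{Spin}_8$}, Trans. Amer. Math. Soc. \textbf{370} (2018).
\bibitem{Seg19} A. Segal, \emph{The degenerate residual spectrum of quasi-split forms of $\mathrm{Spin}_8$ associated to the Heisenberg parabolic subgroup}, Trans. Amer. Math. Soc. \textbf{372} (2019).
\bibitem{SZ} B. Sun and C.-B. Zhu, \emph{Conservation relations for local theta correspondence}, J. Amer. Math. Soc. \textbf{28} (2015).
\bibitem{SW} M. Suzuki and S. Wakatsuki, \emph{Zeta functions and nonvanishing theorems for toric periods on $\mathrm{GL}_2$}, arXiv:2005.02017.
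\bibitem{Tak1} Y. Takanashi, \emph{Endoscopic description of the local Langlands correspondence for $\mathrm G_2$}, arXiv:2609.19439.
\bibitem{Tak2} Y. Takanashi, \emph{Arthur packets for $\mathrm G_2$ over $p$-adic fields}, arXiv:2611.06742.
\bibitem{Wal} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. \textbf{3} (1991).
\bibitem{Yam} S. Yamana, \emph{$L$-functions and theta correspondences}, Invent. Math. \textbf{196} (2014).
\bibitem{Yan} T. Yang, \emph{Theta functions and Hecke $L$-functions}, J. Reine Angew. Math. \textbf{485} (1997).
\bibitem{Zam} S. \v Zampera, \emph{The residual spectrum of the group of type $G_2$}, J. Math. Pures Appl. \textbf{76} (1997).
\end{thebibliography}

\end{document}
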